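\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\hX}{\overline{X}}
\newcommand{\hY}{\overline{Y}}
\newcommand{\mX}{X^{\infty}}
\newcommand{\mY}{Y^{\infty}}
\newcommand{\iX}{X^{\circ}}
\newcommand{\iY}{Y^{\circ}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\MOm}{\underline{\mathrm{M}}\Omega}
\newcommand{\RMOm}{\underline{\mathbf{M}}\mathbf{\Omega}}
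\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\MCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\MNST}{\underline{\mathbf{M}}\mathbf{NST}}
\newcommand{\MDM}{\underline{\mathbf{M}}\mathbf{DM}^{\mathrm{eff}}_k}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hodge cohomology with modulus]{A short proof that Hodge cohomology with modulus is representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelly and Miyazaki showed that, in characteristic zero, Hodge cohomology with modulus is represented in the category of motives with modulus. We give a short proof. A form $\omega$ has modulus $\{t=0\}$ exactly when $t\omega$ and $dt\wedge\omega$ are regular, so transfers come from the linearity of the trace. Blow-up invariance comes from counting weights in one \v{C}ech complex.
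\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cohomology theory represented in Voevodsky's category of motives is $\Aff^1$-invariant, and this excludes the Hodge cohomology $H^n(X,\Omega^q)$. Kahn, Miyazaki, Saito and Yamazaki \cite{KMSY1,KMSY3} built a category $\MDM$ of motives with modulus to accommodate such theories. Its generators are the motives $M(\sX)$ of pairs $\sX=(\hX,\mX)$, in which the divisor $\mX$ serves as a bound on poles.

The purpose of this note is to give a simpler proof of the following theorem of Kelly and Miyazaki. The case $q=0$ is the subject of their earlier paper \cite{KM1}.

\begin{thm}[{\cite[Theorem 1.3]{KM2}}]\label{thm:main}
Let $k$ be a field of characteristic zero and let $q\geq 0$. There is an object $\RMOm^q\in\MDM$, unique up to isomorphism, admitting natural isomorphisms
\[
\Hom_{\MDM}(M(\sX),\RMOm^q[n])\cong
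H^n_{\Zar}\bigl(\hX,\ \Omega^q_{\hX}(\log|\mX|)\otimes\sqrt{\sI}\otimes\sI^{-1}\bigr)
\]
for all $n\in\Z$ and all modulus pairs $\sX$ with normal crossings. Here $\sI=\OO_{\hX}(-\mX)$.
\end{thm}

``Natural'' means compatible with pullback along ambient morphisms; compatibility with transfers is not needed for uniqueness. The crossings need not be strict, and $\hX$ need not be proper or quasi-projective. For a reduced modulus the twist disappears, and one obtains:

\begin{cor}
If $D$ is a reduced, possibly empty, normal crossings divisor on a smooth $k$-scheme $X$, then
\[
\Hom_{\MDM}(M(X,D),\RMOm^q[n])\cong H^n_{\Zar}(X,\Omega^q_X(\log D)).
\]
\end{cor}

Proving Theorem \ref{thm:main} amounts to showing that the sheaves on the right have transfers, and that their cohomology is cube invariant and blow-up invariant. Transfers and blow-up invariance are the substantial points. Kelly and Miyazaki construct the sheaves from dg-algebras of logarithmic forms, whose localisation and descent properties they first establish. They obtain transfers from a calculation in ramified extensions of discrete valuation rings. For a blow-up, they filter the cokernel of the pullback map by line bundles on the exceptional divisor. Both steps import the case $q=0$ from \cite{KM1}.

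A second proof is due to Koizumi \cite{Koi}. Following R\"ulling and Saito \cite{RS}, he obtains transfers from ramification filtrations on henselian discrete valuation fields. He deduces blow-up invariance from a general criterion for pairs with $\mathbb{Q}$-divisors, proved by means of finite covers of toric surfaces, a limit over the multiplicities, and induction on the codimension of the centre. His approach also works in positive characteristic, given resolution of singularities, which we do not attempt here. For later developments see \cite{Shi,KMS}.

Our proof replaces these arguments by two observations.
\begin{enumerate}
\item If $t$ is a local equation of $\mX$, \emph{multiplicities included}, then the sheaf in Theorem \ref{thm:main} consists of the forms $\omega$ for which $t\omega$ and $dt\wedge\omega$ are regular. The trace commutes with multiplication by $t$ and by $dt$, so it preserves this condition. No ramification index enters.
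\item For the blow-up of affine space along a coordinate subspace $Z$, the \v{C}ech complex is the part of weight $>-m$ of the \v{C}ech complex of the complement of $Z$, where $m$ is the multiplicity of $\mX$ along $Z$. The cohomology that has to vanish lies in weights $\leq -m$. This treats all $q$, all multiplicities and all codimensions at once.
\end{enumerate}

Both have classical sources. The condition in (1) is K.~Saito's definition of logarithmic forms \cite{Sai}, applied to a non-reduced equation; that variant is studied by Bath \cite[Appendix A]{Bat}. Grading a \v{C}ech complex as in (2) is the usual way to compute the cohomology of projective space \cite[III.5.1]{Har}. What we contribute is their use in the proof of Theorem \ref{thm:main}. The passage from a single blow-up to the existence of $\RMOm^q$ follows \cite{KM2}, and is written out in full.

In \S\ref{sec:review} we state the results that we quote: resolution of singularities, the foundations of $\MDM$, and the transfers on $\Omega^q$ without modulus. The earlier proofs use these too. We then define the sheaves (\S\ref{sec:sheaves}), give them transfers (\S\ref{sec:transfers}), and check cube invariance (\S\ref{sec:cube}) and blow-up invariance (\S\ref{sec:blowup}). Theorem \ref{thm:main} is deduced in \S\ref{sec:realisation}.

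\subsection*{Notation and Convention}
The field $k$ has characteristic zero throughout. Schemes are separated and of finite type over $k$, and differential forms are relative to $k$. We put $\Omega^*=\bigoplus_q\Omega^q$. Smooth schemes form the category $\Sm$, and with finite correspondences as morphisms they form the category $\Cor$.

\section{Review of motives with modulus}\label{sec:review}

\begin{defi}
A \emph{modulus pair} $\sX=(\hX,\mX)$ is a scheme with an effective Cartier divisor whose complement $\iX$ is smooth. An \emph{ambient morphism} $f:\sY\to\sX$ is a morphism $\hY\to\hX$ with $f(\iY)\subset\iX$ and $\mY\geq f^*\mX$. It is an \emph{abstract admissible blow-up} if it is proper, $\mY=f^*\mX$, and $\iY\to\iX$ is an isomorphism. We put
\[
\sX\otimes\sY=(\hX\times\hY,\ \mX\times\hY+\hX\times\mY),\qquad \bcube=(\PP^1,\infty).
\]
\end{defi}

\begin{defi}\label{def:MCor}
Let $V\in\Cor(\iX,\iY)$ be an elementary correspondence. Let $\tV$ be the normalisation of its closure in $\hX\times\hY$, with projections $p:\tV\to\hX$ and $g:\tV\to\hY$. Those $V$ for which $p$ is proper and $p^*\mX\geq g^*\mY$ generate a subgroup $\MCor(\sX,\sY)$ of $\Cor(\iX,\iY)$.
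\end{defi}

These groups make modulus pairs into an additive tensor category $\MCor$. Ambient morphisms define morphisms in it, and abstract admissible blow-ups define isomorphisms.

\begin{defi}
\emph{Coordinates} on $\sX$ are an \'etale morphism $(x_1,\dots,x_\ell):\hX\to\Aff^\ell$ such that $\mX=\dv(x_1^{r_1}\cdots x_\ell^{r_\ell})$ for some $r_i\geq0$. We call $\sX$ \emph{nc} (normal crossings) if it has coordinates \'etale locally, and \emph{snc} (strict normal crossings) if it has them Zariski locally.

Suppose that $\sX$ is snc. Let $Z\subset|\mX|$ be a closed subscheme which near each of its points is $\{x_1=\dots=x_c=0\}$ for suitable coordinates. The blow-up of $\hX$ along $Z$, with the pullback of $\mX$, is again snc, and we call it an \emph{snc blow-up} of $\sX$.
\end{defi}

As $k$ is perfect, these notions agree with those defined in \cite[\S2]{KM2} by regular systems of parameters.

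\begin{thm}[Hironaka]\label{thm:res}\leavevmode
\begin{enumerate}
\item Every modulus pair $\sX$ has an abstract admissible blow-up $\sY\to\sX$ with $\sY$ snc.
\item Let $\sY\to\sX$ be an abstract admissible blow-up with $\sX$ snc. There is an abstract admissible blow-up $\sX'\to\sY$ such that $\sX'\to\sX$ is a finite composite of snc blow-ups.
\end{enumerate}
\end{thm}

These are the standard resolution and principalisation theorems; see \cite{Hir} or \cite[Chapter 3]{Kol}. In (2) one principalises an ideal, trivial on $\iX$, whose blow-up dominates $\hY$; such an ideal exists by \cite[I, 5.7.12]{RG}.

For an additive presheaf $F$ on $\MCor$, let $F_{\sX}$ be the presheaf $U\mapsto F(U,\mX|_U)$ on \'etale $\hX$-schemes. Let $\MNST$ be the category of those $F$ for which every $F_{\sX}$ is a Nisnevich sheaf.

\begin{thm}[{\cite[Theorem 2]{KMSY1}, \cite[\S\S3--4]{KMSY3}}]\label{thm:KMSY}\leavevmode
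\begin{enumerate}
\item The category $\MNST$ is Grothendieck abelian and contains the representable presheaves $\Ztr(\sX)$. Its inclusion into additive presheaves has an exact left adjoint, called sheafification.
\item For $F\in\MNST$ and $n\in\Z$ there are natural isomorphisms
\[
\Hom_{D(\MNST)}(\Ztr(\sX),F[n])\cong\varinjlim_{\sY\to\sX}H^n_{\Nis}(\hY,F_{\sY}),
\]
where the colimit is filtered and runs over the abstract admissible blow-ups of $\sX$.
\item The category $\MDM$ is identified with the full subcategory of \emph{$\bcube$-local} objects of $D(\MNST)$. These are the $K$ such that $\Hom(\Ztr(-),K[n])$ inverts the projection $\sX\otimes\bcube\to\sX$ for all $\sX$ and $n$. For such $K$,
\[
\Hom_{\MDM}(M(\sX),K[n])=\Hom_{D(\MNST)}(\Ztr(\sX),K[n]).
\]
\end{enumerate}
\end{thm}

\begin{thm}[\cite{LW}]\label{thm:LW}
For every $q$, the presheaf $\Omega^q$ on $\Sm$ extends to an additive presheaf on $\Cor$.
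\end{thm}

\section{The sheaves $\MOm^q$}\label{sec:sheaves}

\begin{defi}\label{def:MOm}
Let $\sX$ be a modulus pair with $\hX$ smooth. Define $\MOm^q(\sX)$ to be the group of $\omega\in\Omega^q(\iX)$ such that, locally on $\hX$, for an equation $t$ of $\mX$,
\begin{equation}\label{eq:cond}
t\,\omega\quad\text{and}\quad dt\wedge\omega\quad\text{are regular.}
\end{equation}
\end{defi}

Since $d(at)\wedge\omega=a\,dt\wedge\omega+da\wedge t\omega$, condition \eqref{eq:cond} for $t$ implies the same condition for every multiple of $t$. Hence the choice of equation is irrelevant, and $\MOm^q$ is stable under pullback along ambient morphisms. Regularity is an \'etale local property, so $\MOm^q_{\sX}:U\mapsto\MOm^q(U,\mX|_U)$ is an \'etale sheaf of $\OO$-modules on $\hX$.

\begin{lemma}\label{lem:basis}
Let $x_1,\dots,x_\ell$ be coordinates on $\sX$. Put $t=\prod x_i^{r_i}$ and $S=\{i: r_i>0\}$. Then $\MOm^q_{\sX}$ is free on the forms
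\[
e_I=\frac1t\Bigl(\prod_{i\in S\setminus I}x_i\Bigr)dx_I,\qquad I\subset\{1,\dots,\ell\},\quad |I|=q,
\]
where $dx_I=\bigwedge_{i\in I}dx_i$. Consequently, for every nc pair $\sX$, the sheaf $\MOm^q_{\sX}$ is the vector bundle $\Omega^q_{\hX}(\log|\mX|)\otimes\sqrt{\sI}\otimes\sI^{-1}$.
\end{lemma}

\begin{proof}
The first half of \eqref{eq:cond} says that $t\omega=\sum_I a_I\,dx_I$ with all $a_I$ regular. In that case
\[
dt\wedge\omega=\sum_{i\in S}r_i\,\frac{dx_i}{x_i}\wedge\sum_{I\not\ni i}a_I\,dx_I .
\]
Regularity can be tested in codimension one, and only the $i$-th summand can have a pole along $\{x_i=0\}$. Since $r_i\neq0$ in $k$, the second half of \eqref{eq:cond} therefore says that $x_i$ divides $a_I$ whenever $i\in S\setminus I$. This gives the basis, on $\hX$ and on every \'etale $\hX$-scheme. Finally,
\[
e_I=\frac{\prod_{i\in S}x_i}{t}\cdot\frac{dx_I}{\prod_{i\in S\cap I}x_i}.
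\]
The first factor generates $\sqrt{\sI}\otimes\sI^{-1}$, and the second runs through the standard basis of $\Omega^q_{\hX}(\log|\mX|)$.
\end{proof}

In particular, for nc pairs, $\MOm^q_{\sX}$ commutes with \'etale pullback, and its Zariski and Nisnevich cohomology agree.

\begin{cor}\label{cor:product}
For nc pairs $\sX$ and $\sY$, the wedge product is an isomorphism $\MOm^*_{\sX}\boxtimes\MOm^*_{\sY}\cong\MOm^*_{\sX\otimes\sY}$.
\end{cor}

\begin{proof}
In product coordinates, $e_I\wedge e_{I'}=e_{I\sqcup I'}$.
\end{proof}

\section{Transfers on $\MOm^q$}\label{sec:transfers}

We first recall why the transfers of Theorem \ref{thm:LW} are given by traces. For a finite extension $L/K$ of function fields over $k$ we have $\Omega^*_L=L\otimes_K\Omega^*_K$. So the field trace extends to an $\Omega^*_K$-linear map $\Tr:\Omega^*_L\to\Omega^*_K$.

Let $V\in\Cor(X,Y)$ be elementary, with $X$ connected. Over a dense open subset of $X$ the map $V\to X$ is finite \'etale. A Galois closure of this cover is a dominant \'etale map $h:W\to X$ such that $V\times_XW$ is a disjoint union of copies of $W$. These copies define morphisms $g_i:W\to Y$ with
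\begin{equation}\label{eq:split}
V\circ h=\textstyle\sum_i g_i .
\end{equation}
For $\omega\in\Omega^q(Y)$ we get $h^*V^*\omega=\sum_i g_i^*\omega=h^*\Tr(\omega|_{k(V)})$. As $h^*$ is injective on rational forms,
\begin{equation}\label{eq:trace}
V^*\omega=\Tr_{k(V)/k(X)}(\omega|_{k(V)}).
\end{equation}
Taking for $V$ the transposed graph of a finite surjection $X'\to X$ of smooth connected schemes, we see that
\begin{equation}\label{eq:regular}
\Tr\bigl(\Omega^*(X')\bigr)\subset\Omega^*(X).
\end{equation}

\begin{thm}\label{thm:transfers}
Let $\hX$ and $\hY$ be smooth and let $V\in\MCor(\sX,\sY)$. Then $V^*:\Omega^q(\iY)\to\Omega^q(\iX)$ maps $\MOm^q(\sY)$ into $\MOm^q(\sX)$.
\end{thm}

\begin{proof}
We may take $\hX$ connected and $V$ elementary. Let $p:\tV\to\hX$ and $g:\tV\to\hY$ be as in Definition \ref{def:MCor}. The map $p$ is proper, surjective and generically finite, and $\tV$ is normal. So outside a closed subset of $\hX$ of codimension at least two, $p$ is finite with smooth source. Condition \eqref{eq:cond} is local and can be tested in codimension one. We may therefore assume that $p$ is finite, that $\tV$ is smooth, and that $\mX$ has a global equation $t$.

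Let $\omega\in\MOm^q(\sY)$ and put $\eta=g^*\omega$. Since $g:(\tV,p^*\mX)\to\sY$ is an ambient morphism, $t\eta$ and $dt\wedge\eta$ are regular on $\tV$. By \eqref{eq:trace} and the linearity of the trace,
\[
t\,V^*\omega=\Tr(t\eta),\qquad dt\wedge V^*\omega=\Tr(dt\wedge\eta).
\]
Both forms are regular on $\hX$ by \eqref{eq:regular}.
\end{proof}

\begin{cor}\label{cor:sheaf}
The presheaf $\MOm^q$ extends to an object of $\MNST$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:res}(1), the pairs with smooth $\hX$ form a full subcategory equivalent to $\MCor$. So $\MOm^q$ extends to $\MCor$. Given any $\sX$, choose an abstract admissible blow-up $f:\sY\to\sX$ with $\hY$ smooth. Its base changes along \'etale maps $U\to\hX$ are isomorphisms in $\MCor$. Hence $\MOm^q_{\sX}\cong f_*\MOm^q_{\sY}$, which is a sheaf.
\end{proof}

\section{Cube invariance of the cohomology of $\MOm^q$}\label{sec:cube}

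\begin{prop}\label{prop:cube}
For every nc pair $\sX$ and every $n$, pullback is an isomorphism
\[
H^n_{\Zar}(\hX,\MOm^q_{\sX})\cong H^n_{\Zar}(\hX\times\PP^1,\MOm^q_{\sX\otimes\bcube}).
\]
\end{prop}

\begin{proof}
We have $\MOm^0_{\bcube}=\OO_{\PP^1}$ and $\MOm^1_{\bcube}=\Omega^1_{\PP^1}(\infty)\cong\OO_{\PP^1}(-1)$. With $\MOm^{-1}=0$, Corollary \ref{cor:product} gives
\[
\MOm^q_{\sX\otimes\bcube}\cong\bigl(\MOm^q_{\sX}\boxtimes\OO\bigr)\oplus\bigl(\MOm^{q-1}_{\sX}\boxtimes\OO(-1)\bigr).
\]
The claim follows from the K\"unneth formula, since $R\Gamma(\PP^1,\OO)=k$ and $R\Gamma(\PP^1,\OO(-1))=0$.
\end{proof}

\section{Blow-up invariance of the cohomology of $\MOm^q$}\label{sec:blowup}

\begin{thm}\label{thm:blowup}
Let $f:\sY\to\sX$ be an abstract admissible blow-up with $\sX$ nc and $\sY$ snc. Then pullback is an isomorphism $\MOm^q_{\sX}\cong Rf_*\MOm^q_{\sY}$.
\end{thm}

\subsection{The case of a coordinate subspace}

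\begin{prop}\label{prop:affine}
Let $A=k[x_1,\dots,x_\ell]$, $t=\prod x_i^{r_i}$ and $\sX=(\Spec A,\dv t)$. Let $1\leq c\leq\ell$ and suppose that $m:=r_1+\dots+r_c>0$. Then Theorem \ref{thm:blowup} holds for the blow-up $\sY\to\sX$ along $\{x_1=\dots=x_c=0\}$.
\end{prop}

\begin{proof}
Give $x_i$ and $dx_i$ weight $1$ for $i\leq c$ and weight $0$ for $i>c$. This grades the forms with Laurent polynomial coefficients, and all the modules of forms below are graded subspaces. A subscript $>-m$ denotes the sum of the components of weight $>-m$.

The $A$-module $N=\MOm^q(\sX)$ is free on the forms $e_I$ of Lemma \ref{lem:basis}. The weight of $e_I$ is $|(S\cup I)\cap\{1,\dots,c\}|-m$. Since $m>0$, the set $S$ meets $\{1,\dots,c\}$, so
\begin{equation}\label{eq:weights}
-m<\wt(e_I)\leq c-m .
\end{equation}

Let $U_1,\dots,U_c$ be the standard affine charts of $\hY$. For a nonempty set $J\subset\{1,\dots,c\}$, put $U_J=\bigcap_{j\in J}U_j$ and $x_J=\prod_{j\in J}x_j$. We claim that, as spaces of rational forms,
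\begin{equation}\label{eq:chart}
\Gamma(U_J,\MOm^q_{\sY})=N[x_J^{-1}]_{>-m}.
\end{equation}
Pick $j\in J$ and put $u=x_j$. Let $B$ be the weight zero subring of $A[x_J^{-1}]$. It is the polynomial ring in the $x_i/u$ ($i\leq c$, $i\neq j$) and the $x_i$ ($i>c$), with $x_i/u$ inverted for $i\in J$. We have
\[
U_J=\Spec B[u],\qquad A[x_J^{-1}]=B[u^{\pm1}],\qquad t=t_0u^m,
\]
with $t_0$ a monomial in $B$. Put $\sB=(\Spec B,\dv t_0)$. Then $\sY$ restricts on $U_J$ to $\sB\otimes(\Aff^1,m[0])$, and $\sX$ restricts on $\{x_J\neq0\}$ to $\sB\otimes(\Gm,\varnothing)$. Forms on $\sB$ have weight zero, so Corollary \ref{cor:product} reduces \eqref{eq:chart} to the one-variable case of Lemma \ref{lem:basis}:
\[
\MOm^*(\Aff^1,m[0])=u^{1-m}k[u]\ \oplus\ u^{-m}k[u]\,du=\Omega^*(\Gm)_{>-m}.
\]

We also have $N=N_{>-m}$, by the lower bound in \eqref{eq:weights}. Hence the \v{C}ech complex of $\MOm^q_{\sY}$ for the cover $(U_j)$, augmented by $N$, is $(N\otimes_AC)_{>-m}$, where
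\[
C=\Bigl[A\to\bigoplus_{|J|=1}A[x_J^{-1}]\to\bigoplus_{|J|=2}A[x_J^{-1}]\to\cdots\Bigr].
\]
The complex $C$ is the tensor product over $k$ of $k[x_{c+1},\dots,x_\ell]$ with the $c$ complexes $k[x_j]\hookrightarrow k[x_j^{\pm1}]$, $j\leq c$. The cohomology of each of these $c$ complexes has weights $\leq-1$, so that of $C$ has weights $\leq-c$. By the upper bound in \eqref{eq:weights}, the cohomology of $N\otimes_AC=\bigoplus_Ie_IC$ has weights $\leq-m$. Thus $(N\otimes_AC)_{>-m}$ is exact. This says that $N\cong R\Gamma(\hY,\MOm^q_{\sY})$, which is the assertion because $\hX$ is affine.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}

Near a point of its centre, an snc blow-up is an \'etale base change of a blow-up as in Proposition \ref{prop:affine}; here $m>0$ because the centre lies in the modulus. By flat base change the theorem holds for snc blow-ups, and hence for their composites.

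For general $f$ we use the argument that \cite[\S7.1]{KM2} attributes to Koizumi and S.~Saito. The statement is \'etale local on $\hX$, so we may assume that $\sX$ is snc. Applying Theorem \ref{thm:res}(2) twice gives
\[
\sY'\to\sX'\to\sY\to\sX,
\]
where $\sX'\to\sX$ and $\sY'\to\sY$ are composites of snc blow-ups. The derived direct images on $\hX$ of the four sheaves $\MOm^q$ form a sequence
\[
R_{\sX}\xrightarrow{\alpha}R_{\sY}\xrightarrow{\beta}R_{\sX'}\xrightarrow{\gamma}R_{\sY'}
\]
in which $\beta\alpha$ and $\gamma\beta$ are invertible. So $\beta$ has a right and a left inverse, and therefore $\alpha$ is invertible. \qed

\begin{rema}
By the projection formula, Theorem \ref{thm:blowup} is equivalent to the same statement for the sheaves $\Omega^q_{\hX}(\log|\mX|)(-|\mX|)$. In that form it is familiar from the theory of Du Bois complexes \cite{DB}; see \cite[Theorem 31.1]{MP} for the dual statement. Neither reference is used above.
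\end{rema}

\section{Representability}\label{sec:realisation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $\RMOm^q\in D(\MNST)$ be the sheaf of Corollary \ref{cor:sheaf}, placed in degree zero, and let $\sX$ be nc. By Theorem \ref{thm:res}(1), the colimit in Theorem \ref{thm:KMSY}(2) may be taken over snc pairs $\sY$. By Theorem \ref{thm:blowup}, pullback identifies each of its terms with the cohomology of $\MOm^q_{\sX}$. Thus, naturally in $\sX$,
\begin{equation}\label{eq:Hom}
\Hom_{D(\MNST)}(\Ztr(\sX),\RMOm^q[n])\cong H^n_{\Zar}(\hX,\MOm^q_{\sX}).
\end{equation}
Every modulus pair is isomorphic in $\MCor$ to an nc pair, so \eqref{eq:Hom} and Proposition \ref{prop:cube} show that $\RMOm^q$ is $\bcube$-local. By Theorem \ref{thm:KMSY}(3) and Lemma \ref{lem:basis}, \eqref{eq:Hom} is the required isomorphism.

\emph{Uniqueness.} Let $K$ be a $\bcube$-local complex with the property in the theorem. Represent it by a homotopically injective complex. Its $n$-th cohomology presheaf is then $P^n=\Hom_{D(\MNST)}(\Ztr(-),K[n])$, and its $n$-th cohomology sheaf is the sheafification of $P^n$.

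For $n\neq0$, the presheaf $P^n$ vanishes on affine nc pairs. A section of a sheaf over any modulus pair is determined by its pullbacks to the affine open subsets of a resolution. So every map from $P^n$ to a sheaf is zero, and $P^n$ sheafifies to zero. We may therefore take $K$ to be a sheaf in degree zero.

The case $n=0$ now gives isomorphisms $\varphi:K(\sX)\to\MOm^q(\sX)$ for nc pairs, compatible with ambient morphisms. Let $V:\sX\to\sY$ be an elementary modulus correspondence between nc pairs, with $\hX$ connected. View the maps $h$ and $g_i$ of \eqref{eq:split} as ambient morphisms with source $(W,\varnothing)$. For $s\in K(\sY)$,
\[
h^*\varphi(V^*s)=\varphi\bigl(\textstyle\sum_i g_i^*s\bigr)=\sum_i g_i^*\varphi(s)=h^*V^*\varphi(s).
\]
Since $h^*$ is injective on $\MOm^q(\sX)$, the maps $\varphi$ commute with correspondences. The nc pairs form a full subcategory equivalent to $\MCor$, so $K\cong\RMOm^q$.
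\end{proof}

\end{document}
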